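\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Critical $p$-Laplacian in convex cones via paraboloids]
{A Heintze--Karcher proof of symmetry for the critical anisotropic
$p$-Laplacian equation in convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ciraolo, Figalli and Roncoroni classified the positive finite energy solutions
of the critical anisotropic $p$-Laplacian equation in a convex cone, under the
Neumann boundary condition. We give a short proof of their theorem in its full
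generality. We touch a negative power of the solution from above by paraboloids
and apply the area formula, in the way Montiel and Ros proved Alexandrov's
theorem. The proof uses no Bochner-type identity, no upper bound on the decay of
the solution or of its gradient, no regularity of the gradient at the boundary,
and no regularization of the cone or of the operator.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, $1<p<n$ and $p^*=\frac{np}{n-p}$. Up to a constant factor, the
positive critical points of the Sobolev quotient in $\R^n$ are the positive
finite energy solutions of
\begin{equation}\label{eq:euclid}
\Delta_pu+u^{p^*-1}=0 .
\end{equation}
All of them are Aubin--Talenti bubbles. This goes back to \cite{Obata,GNN,CGS}
for $p=2$, and was proved by moving planes in \cite{DMMS,Vetois,Sciunzi} for the
other exponents. The Neumann problem in a convex cone was treated in \cite{LPT}
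for $p=2$.

Ciraolo, Figalli and Roncoroni \cite{CFR} extended the classification to
anisotropic operators in arbitrary convex cones. Their setting is the following.
Let $H$ be a \emph{norm} on $\R^n$, by which we mean a convex, positively
one-homogeneous function that is positive away from the origin; it need not be
even. Put
\[
H_0(y)=\sup_{H(\xi)=1}y\cdot\xi,\qquad
a(\xi)=H^{p-1}(\xi)\nabla H(\xi),\qquad
\Delta_p^Hu=\diver\bigl(a(\nabla u)\bigr).
\]
For an open convex cone $\Sigma\subseteq\R^n$ with outer normal $\nu$, let
$\mathcal D^{1,p}(\Sigma)=\{u\in L^{p^*}(\Sigma):\nabla u\in L^p(\Sigma)\}$.
The problem is
\begin{equation}\label{eq:problem}
\begin{cases}
\Delta_p^Hu+u^{p^*-1}=0,\quad u>0&\text{in }\Sigma,\\
a(\nabla u)\cdot\nu=0&\text{on }\partial\Sigma,\\
u\in\mathcal D^{1,p}(\Sigma),
\end{cases}
\end{equation}
understood in the weak sense:
\begin{equation}\label{eq:weak}
\int_\Sigma a(\nabla u)\cdot\nabla\varphi\,dx=\int_\Sigma u^{p^*-1}\varphi\,dx
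\qquad\text{for all }\varphi\in C_c^\infty(\R^n).
\end{equation}
The bubbles are now the functions\footnote{The 2019 preprint of \cite{CFR}
writes $H_0(x-x_0)$ here. This is the same when $H$ is even. For a general $H$
the correct expression is $H_0(x_0-x)$, as in \cite{Le}.}
\begin{equation}\label{eq:bubble}
U^H_{\lambda,x_0}(x)=
\left(\frac{\lambda^{\frac1{p-1}}\,n^{\frac1p}
\bigl(\frac{n-p}{p-1}\bigr)^{\frac{p-1}p}}
{\lambda^{\frac p{p-1}}+H_0(x_0-x)^{\frac p{p-1}}}\right)^{\frac{n-p}p},
\qquad\lambda>0,\ x_0\in\R^n .
\end{equation}
The purpose of this paper is to give a simpler proof of their result.

\begin{theorem}[Ciraolo--Figalli--Roncoroni]\label{thm:main}
Let $n\ge2$ and $1<p<n$. Consider an open convex cone
$\Sigma=\R^k\times\mathcal C$, where $0\le k\le n$ and $\mathcal C$ contains no
line, and a norm $H\in C^2(\R^n\setminus\{0\})$ such that, for some
$\Lambda\ge1$,
\begin{equation}\label{eq:H}
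\Lambda^{-1}\Id\le H\,D^2H+\nabla H\otimes\nabla H\le\Lambda\,\Id
\qquad\text{in }\R^n\setminus\{0\}.
\end{equation}
Then the solutions of \eqref{eq:problem} are exactly the functions
$U^H_{\lambda,x_0}$ with $\lambda>0$ and $x_0\in\R^k\times\{0\}$. In particular,
$x_0$ is arbitrary if $k=n$, and $x_0=0$ if $k=0$.
\end{theorem}

The proof in \cite{CFR} integrates over $\Sigma$ a differential identity of the
kind used by Obata \cite{Obata} and by Serrin and Zou \cite{SZ}. Most of the work
goes into justifying this integration. It takes sharp decay estimates for $u$ and
$\nabla u$, obtained by a blow-up argument, and weighted $W^{1,2}$ estimates for
$a(\nabla u)$ up to the nonsmooth boundary, obtained by regularizing both the
cone and the operator.

As far as we know, the later proofs for anisotropic operators also rest on
identities of this kind. Antonini, Ciraolo and Gatti \cite{ACG} gave a short
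$P$-function proof for $\Sigma=\R^n$ and
$H\in C^{3,\beta}(\R^n\setminus\{0\})$. In $\R^n$ the energy assumption has been
removed, after \cite{CMR,Ou,CG}, by Zhang \cite{Zhang} for \eqref{eq:euclid} and
by Le \cite{Le} for all norms satisfying \eqref{eq:H}. In cones, Chen, Dai, Gui
and Luo \cite{CDGL} removed it for the Euclidean norm when $n\ge 3$ and
$p>\frac{n+1}3$; they too prove second order regularity up to $\partial\Sigma$ by
approximation. See \cite{Li} for manifolds with convex boundary.

We take a different route, which never needs the derivatives of $u$ on
$\partial\Sigma$ or their asymptotics at infinity. Its model is Alexandrov's
theorem on hypersurfaces of constant mean curvature. That theorem has a proof by
an integral identity, due to Reilly \cite{Reilly}, and a proof by touching
spheres and the area formula, due to Montiel and Ros \cite{MR} and based on the
volume estimate of Heintze and Karcher \cite{HK}. The second proof adapts to
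anisotropies \cite{HLMG}, to convex containers \cite{JWXZ} and to nonsmooth sets
\cite{DM}. We show that it has a counterpart for \eqref{eq:problem}.

\subsection*{Idea of the proof and plan of the paper}
Let $V(\xi)=H^p(-\xi)/p$, let $L$ be its Legendre transform, and let $v$ be a
suitable multiple of $u^{-\frac p{n-p}}$. Testing the equation with a power of
$u$ gives
\begin{equation}\label{eq:minkowski}
\int_\Sigma v^{-n-1}\,dx=\int_\Sigma v^{-n-1}\,V(\nabla v)\,dx<\infty ,
\end{equation}
which plays the role of Minkowski's formula. In Section \ref{sec:prelim} we show
that almost every point $(z,s)$ of the epigraph of $v$ is the vertex of a
``paraboloid'' $s+tL(\frac{x-z}t)$ that touches $v$ from above. The contact takes
place inside $\Sigma$ and at a point where $\nabla v\ne0$, so that the equation
is uniformly elliptic nearby. In Section \ref{sec:proof} we estimate the measure
$s^{-n-2}\,dz\,ds$ of the epigraph by the area formula. The result is the
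inequality ``$\le$'' between the two integrals in \eqref{eq:minkowski}, and it is
strict unless $v$ is itself a paraboloid.

Besides the scheme of \cite{HK,MR}, we borrow the following. The function $v$,
the identity \eqref{eq:minkowski} and the idea of reading it as an equality case
are from \cite{CFR}. Measuring contact sets of paraboloids is the
Alexandrov--Bakelman--Pucci method in the form given in \cite{Cabre}, and the use
of convexity to keep contact points off the boundary appears in \cite{CRS,JWXZ}.
Working only where $\nabla v\neq0$ and concluding by connectedness is also done
in \cite{Le}. What we believe to be new is Proposition \ref{prop:cover} and the
proof of Proposition \ref{prop:HK}.

\section{Preliminary results}\label{sec:prelim}

From now on the assumptions of Theorem \ref{thm:main} are in force, $u$ solves
\eqref{eq:problem}, and $q=\frac p{p-1}$. Since
$Da=H^{p-2}\bigl(H D^2H+(p-1)\nabla H\otimes\nabla H\bigr)$, condition
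\eqref{eq:H} gives
\begin{equation}\label{eq:ellipticity}
C^{-1}|\xi|^{p-2}\,\Id\le Da(\xi)\le C|\xi|^{p-2}\,\Id\qquad\text{for }\xi\ne0 .
\end{equation}
The convex functions
\[
V(\xi)=\frac{H^p(-\xi)}p,\qquad L(y)=\frac{H_0^q(-y)}q
\]
are Legendre transforms of each other, and $\nabla V(\xi)=-a(-\xi)$. By
\eqref{eq:ellipticity} both belong to $C^1(\R^n)\cap C^2(\R^n\setminus\{0\})$.
For $y=\nabla V(\xi)$, duality and homogeneity give
\begin{equation}\label{eq:legendre}
\nabla L(y)=\xi,\qquad \xi\cdot y=pV(\xi)=qL(y)=V(\xi)+L(y),
\end{equation}
and $D^2L(y)=D^2V(\xi)^{-1}$ if $\xi\ne0$.

Apart from basic properties of Sobolev functions, we use only the following four
classical facts. None of them involves a boundary.

\begin{itemize}
\item[(F1)] (\cite{Serrin,Trudinger}) Let $\mathcal A$ be a Carath\'eodory vector
field with $\mathcal A(x,\xi)\cdot\xi\ge C^{-1}|\xi|^p$ and
$|\mathcal A(x,\xi)|\le C|\xi|^{p-1}$, and let $b\in L^\infty(\R^n)$. A bounded
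nonnegative weak solution $w\in W^{1,p}_{\rm loc}(\R^n)$ of
$-\diver\mathcal A(x,\nabla w)=b\,w^{p-1}$ is continuous, and it is either
everywhere positive or identically zero.

\item[(F2)] (\cite{DiBenedetto,Tolksdorf}) Under \eqref{eq:ellipticity}, a
bounded weak solution of $\Delta_p^Hw=f\in L^\infty$ in an open set is of class
$C^1$ in that set.

\item[(F3)] (\cite[Lemma 9.16]{GT}) If $A(x)$ is continuous and positive definite
in an open set, $w\in W^{2,2}_{\rm loc}$ and
$\tr(A\,D^2w)\in L^\infty_{\rm loc}$, then $w\in W^{2,r}_{\rm loc}$ for all
$r<\infty$.

\item[(F4)] (\cite{MM}, \cite[Section 6.2]{EG}) Let $O\subseteq\R^d$ be open and
let $\Phi\in W^{1,r}_{\rm loc}(O;\R^d)$ be continuous, with $r>d$. Then $\Phi$ is
differentiable a.e., with differential equal to its weak derivative, and it maps
null sets to null sets. For all measurable $G\subseteq O$ and all Borel $g\ge0$,
\[
\int_{\Phi(G)}g\le\int_G(g\circ\Phi)\,|\det D\Phi| .
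\]
\end{itemize}

\subsection{Boundedness and interior regularity}
The first lemma is standard. We include its proof for completeness.

\begin{lemma}\label{lem:reg}
Identity \eqref{eq:weak} holds for all $\varphi\in\mathcal D^{1,p}(\Sigma)$. The
solution $u$ is bounded, continuous and positive on $\overline\Sigma$, and of
class $C^1$ in $\Sigma$. In the open set
\[
\Omega=\{x\in\Sigma:\nabla u(x)\ne0\}
\]
it belongs to $W^{2,r}_{\rm loc}$ for every $r<\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1: reflection.} If $\Sigma\ne\R^n$, choose coordinates with
$e_n\in\Sigma$. Then $\Sigma=\{x_n>g(x')\}$ with $g$ convex and one-homogeneous,
hence Lipschitz. The map $R(x)=(x',2g(x')-x_n)$ is a bi-Lipschitz, volume
preserving involution that fixes $\partial\Sigma$ and exchanges its two sides.
Setting $\tilde w=w$ in $\Sigma$ and $\tilde w=w\circ R$ outside defines a
bounded extension operator $\mathcal D^{1,p}(\Sigma)\to\mathcal D^{1,p}(\R^n)$.
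Therefore the Sobolev inequality $\|w\|_{p^*}\le C\|\nabla w\|_p$ and the density
of $C_c^\infty(\R^n)$ carry over from $\R^n$ to $\mathcal D^{1,p}(\Sigma)$. The
first assertion follows.

\smallskip
\emph{Step 2: boundedness.} For $h>0$ let $w=(u-h)_+$ and $y(h)=\int_\Sigma w$.
The function $y$ is locally Lipschitz, $-y'(h)=|\{u>h\}|$ for a.e.\ $h$, and
\begin{equation}\label{eq:tail}
h^{p^*-1}y(h)\le\int_{\{u>h\}}u^{p^*}\,dx\to0\qquad\text{as }h\to\infty .
\end{equation}
Testing \eqref{eq:weak} with $w$ and using the Sobolev inequality, we get
\[
\|w\|_{p^*}^p\le C\int_\Sigma u^{p^*-1}w\,dx
\le C\|w\|_{p^*}^{p^*}+Ch^{p^*-1}y .
\]
For large $h$ the norm $\|w\|_{p^*}$ is small, and the first term on the right is
absorbed. H\"older's inequality $y\le\|w\|_{p^*}(-y')^{1-1/p^*}$ then gives
$y^{p-1}\le Ch^{p^*-1}(-y')^{p(p^*-1)/p^*}$, that is,
\[
y^{1-\theta}\le Ch^{p^*/p}(-y'),\qquad
\theta=\frac{p^*-p}{p(p^*-1)}\in(0,1).
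\]
If $u$ were unbounded, $y$ would never vanish, so that
$-(y^\theta)'\ge ch^{-p^*/p}$ for a.e.\ large $h$, with $c>0$. Integration over
$(h,\infty)$ would give $y(h)^\theta\ge c'h^{1-p^*/p}=c'h^{-\theta(p^*-1)}$,
contradicting \eqref{eq:tail}.

\smallskip
\emph{Step 3: continuity and positivity.} If $\Sigma=\R^n$, apply (F1) with
$b=u^{p^*-p}$. Otherwise, test \eqref{eq:weak} with $\varphi+\varphi\circ R$,
where $\varphi\in C_c^\infty(\R^n)$. This shows that
$-\diver\mathcal A(x,\nabla\tilde u)=\tilde u^{p^*-1}$ in $\R^n$, where
$\mathcal A(x,\xi)=a(\xi)$ in $\Sigma$ and
$\mathcal A(x,\xi)=DR(x)\,a\bigl(DR(x)^T\xi\bigr)$ outside. So (F1) applies to
$\tilde u$.

\smallskip
\emph{Step 4: derivatives.} By (F2), $u\in C^1(\Sigma)$. Near a point of
$\Omega$, the gradient $\nabla u$ stays in a closed ball that does not contain
$0$. There the difference quotients $w=(u(\cdot+he_i)-u)/h$ solve
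$-\diver(A_h\nabla w)=f_h$, where
$A_h=\int_0^1Da(\nabla u+\sigma h\nabla w)\,d\sigma$ and $f_h$ is the difference
quotient of $u^{p^*-1}$. Uniformly for small $h$, the matrix $A_h$ is bounded and
elliptic, and $w$ and $f_h$ are bounded. Caccioppoli's inequality gives
$u\in W^{2,2}_{\rm loc}(\Omega)$. Hence
$\tr\bigl(Da(\nabla u)D^2u\bigr)=-u^{p^*-1}$ a.e.\ in $\Omega$, and (F3) applies.
\end{proof}

\subsection{Touching by paraboloids}
Let $m=\frac{n-p}p$ and $\gamma=n^{1/p}m^{1/q}$. Given a positive function
$\phi$, put $\psi=(\gamma/\phi)^m$ and $Y=\nabla V(\nabla\phi)$. With
$c_0=(m\gamma^m)^{p-1}$ we have
\begin{equation}\label{eq:change}
a(\nabla\psi)=-c_0\,\phi^{-n/q}\,Y,\qquad
\psi^{p^*-1}=nc_0\,\phi^{-n/q-1}.
\end{equation}
Since $\nabla\phi\cdot Y=qL(Y)$, taking the divergence gives
\begin{equation}\label{eq:operator}
-\Delta_p^H\psi=\Bigl(\frac{\phi\,\diver Y}n-L(Y)\Bigr)\psi^{p^*-1}.
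\end{equation}

We use these formulas for two choices of $\phi$. The first is the function $v$
defined by $u=(\gamma/v)^m$. It is positive and continuous on $\overline\Sigma$,
and it is unbounded because $u\in L^{p^*}(\Sigma)$. Set
\[
X=\nabla V(\nabla v),\qquad P=\frac{1+L(X)}v>0 .
\]
By Lemma \ref{lem:reg}, the field $X$ is continuous in $\Sigma$, vanishes exactly
on $\Sigma\setminus\Omega$, and lies in $W^{1,r}_{\rm loc}(\Omega)$ for all
$r<\infty$. By \eqref{eq:operator}, the equation for $u$ becomes
\begin{equation}\label{eq:v}
\diver X=nP\qquad\text{a.e.\ in }\Omega .
\end{equation}

The second choice is the \emph{paraboloid} with vertex
$(z,s)\in\R^n\times[0,\infty)$ and parameter $t>0$,
\[
\phi_{z,s,t}(x)=s+tL\Bigl(\frac{x-z}t\Bigr)=s+t^{1-q}L(x-z),
\qquad\psi_{z,s,t}=\Bigl(\frac\gamma{\phi_{z,s,t}}\Bigr)^m .
\]
Here $Y=(x-z)/t$, so that
\begin{equation}\label{eq:paraboloid}
-\Delta_p^H\psi_{z,s,t}=\frac st\,\psi_{z,s,t}^{\,p^*-1}
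\qquad\text{in }\R^n\setminus\{z\}.
\end{equation}
The case $s=0$ gives the fundamental solutions. The case $s=t$ gives the bubbles:
\begin{equation}\label{eq:isbubble}
\psi_{x_0,t,t}=U^H_{\lambda,x_0}\qquad\text{with }\lambda=q^{1/q}\,t .
\end{equation}

The next lemma takes care of the boundary. Its proof combines two familiar
devices from the theory of viscosity solutions, see \cite{JLM} and
\cite[Section 7]{CIL}.

\begin{lemma}\label{lem:touch}
Let $z\in\Sigma$, $s\ge0$ and $t>0$. If $u-\psi_{z,s,t}$ has a local minimum
relative to $\overline\Sigma$ at a point $\bar x\ne z$, then $s>0$ and
$\bar x\in\Sigma$.
\end{lemma}

\begin{proof}
Call a function $\eta$, of class $C^2$ near $\bar x$, \emph{admissible} if
$u-\eta$ has a local minimum at $\bar x$ relative to $\overline\Sigma$, and
\begin{equation}\label{eq:admissible}
\nabla\eta(x)\ne0,\qquad x+\tau\,a(\nabla\eta(x))\in\Sigma
\end{equation}
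at $x=\bar x$ for some $\tau>0$. We claim that every admissible $\eta$ satisfies
\begin{equation}\label{eq:visc}
-\Delta_p^H\eta(\bar x)\ge u(\bar x)^{p^*-1}.
\end{equation}

Suppose not. After subtracting $|x-\bar x|^4$ and a constant from $\eta$, we may
assume that the minimum is strict and equal to $0$. Choose a ball $B$ centered at
$\bar x$ so small that, on $\overline B\cap\overline\Sigma$, we have
\eqref{eq:admissible}, $-\Delta_p^H\eta<u^{p^*-1}$, and $u>\eta$ except at
$\bar x$. As $\Sigma$ is convex, \eqref{eq:admissible} implies
$a(\nabla\eta)\cdot\nu\le0$ a.e.\ on $B\cap\partial\Sigma$. For small $\delta>0$
the function $\varphi=(\eta-u+\delta)_+$ on $\overline B\cap\overline\Sigma$ is
positive at $\bar x$ and vanishes near $\partial B$. Its extension by zero lies
in $\mathcal D^{1,p}(\Sigma)$. The monotonicity of $a$, the divergence theorem
and \eqref{eq:weak} give
\begin{align*}
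0&\le\int_{B\cap\Sigma}\bigl(a(\nabla\eta)-a(\nabla u)\bigr)
\cdot\nabla\varphi\,dx\\
&=\int_{B\cap\Sigma}\bigl(-\Delta_p^H\eta-u^{p^*-1}\bigr)\varphi\,dx
+\int_{B\cap\partial\Sigma}\varphi\,a(\nabla\eta)\cdot\nu\,d\sigma<0 .
\end{align*}
This contradiction proves \eqref{eq:visc}.

The function $\psi=\psi_{z,s,t}$ is admissible, because by \eqref{eq:change} the
vector $a(\nabla\psi(\bar x))$ is a positive multiple of $z-\bar x$. Hence $s>0$
by \eqref{eq:paraboloid} and \eqref{eq:visc}.

If $\bar x\in\partial\Sigma$, there is a unit vector $e$ such that
$\ell(x)=e\cdot(x-\bar x)\ge0$ on $\overline\Sigma$. Fix $\varepsilon>0$ so small
that $\psi-\varepsilon\ell$ still satisfies \eqref{eq:admissible} at $\bar x$.
For every $M>0$ the function $\eta=\psi-\varepsilon\ell+M\ell^2$ is then
admissible, since $\eta\le\psi$ in $\overline\Sigma$ near $\bar x$, with equality
at $\bar x$. The vector $\xi=\nabla\eta(\bar x)$ does not depend on $M$, and
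\[
\Delta_p^H\eta(\bar x)=\tr\bigl(Da(\xi)D^2\psi(\bar x)\bigr)
+2M\,Da(\xi)e\cdot e\to+\infty\qquad\text{as }M\to\infty .
\]
This contradicts \eqref{eq:visc}.
\end{proof}

\subsection{Behavior at infinity and existence of contact points}
We now fix a vertex above the graph of $v$ and widen the paraboloid until it
meets the graph. We must rule out that this first happens at infinity. Step 1
below is the usual comparison with the fundamental solution (see
\cite{SZ,CDGL}); the point is to use it with every pole $z\in\Sigma$.

\begin{proposition}\label{prop:cover}
There is a set $N$, contained in a hyperplane, with the following property. For
all $z\in\Sigma\setminus N$ and $s>v(z)$ there are $t>0$ and
$x\in\Sigma\setminus\{z\}$ such that
\[
v\le\phi_{z,s,t}\quad\text{in }\Sigma,\qquad v(x)=\phi_{z,s,t}(x).
\]
\end{proposition}

\begin{proof}
Let
\[
\kappa=\limsup_{x\in\overline\Sigma,\ |x|\to\infty}\frac{v(x)}{L(x)}
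\in[0,\infty].
\]
By homogeneity, replacing $L(x)$ with $L(x-z)$ does not change $\kappa$.

\smallskip
\emph{Step 1: $\kappa$ is finite, and for all $z\in\Sigma$ and $r>0$ there is
$x_r\in\overline\Sigma$ with}
\begin{equation}\label{eq:xr}
|x_r-z|=r,\qquad v(x_r)\ge\kappa L(x_r-z).
\end{equation}
Let $x_r$ maximize $v/L(\cdot-z)$ on $\overline\Sigma\cap\partial B_r(z)$, and
write the maximum as $t^{1-q}$ with $t>0$. Then $u-\psi_{z,0,t}\ge0$ on this set.
Suppose that $u-\psi_{z,0,t}$ is negative somewhere in
$\overline\Sigma\setminus B_r(z)$. Since $u>0$ and $\psi_{z,0,t}\to0$ at
infinity, it then has a local minimum outside $\overline{B_r(z)}$, which Lemma
\ref{lem:touch} forbids. Thus $v\le t^{1-q}L(\cdot-z)$ in
$\overline\Sigma\setminus B_r(z)$, and $\kappa\le t^{1-q}=v(x_r)/L(x_r-z)$.

\smallskip
\emph{Step 2: the set}
\[
N=\Bigl\{z\in\Sigma:\ \sup_{x\in\overline\Sigma}
\bigl(v(x)-\kappa L(x-z)\bigr)<\infty\Bigr\}
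\]
\emph{lies in a hyperplane.}
If $\kappa=0$, then $N$ is empty because $v$ is unbounded. Let $\kappa>0$ and
suppose that $N$ lies in no hyperplane. Then the convex hull of $N$ has an
interior point $z$, and $z\in\Sigma$. Take $x_r$ as in \eqref{eq:xr}. Along a
sequence $r\to\infty$, the vectors $(x_r-z)/r$ converge to a unit vector $e$. For
each $z'\in N$ there is a constant $C$, independent of $r$, such that
\begin{align*}
C\ge v(x_r)-\kappa L(x_r-z')
&\ge\kappa\bigl(L(x_r-z)-L(x_r-z')\bigr)\\
&\ge\kappa\,r^{q-1}\,\nabla L\Bigl(\frac{x_r-z'}r\Bigr)\cdot(z'-z),
\end{align*}
where the last step uses the convexity and homogeneity of $L$. Dividing by
$r^{q-1}$ and passing to the limit, we get $\nabla L(e)\cdot(z'-z)\le0$ for all
$z'\in N$. Since $\nabla L(e)\ne0$, this contradicts the choice of $z$.

\smallskip
\emph{Step 3: the contact point.}
Let $z\in\Sigma\setminus N$ and $s>v(z)$. The function
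\[
x\mapsto\frac{v(x)-s}{L(x-z)},\qquad x\in\overline\Sigma\setminus\{z\},
\]
is continuous, tends to $-\infty$ at $z$, and has upper limit $\kappa$ at
infinity. It exceeds $\kappa$ somewhere, because $z\notin N$. So it attains a
positive maximum, which we write as $t^{1-q}$, at some point $x\ne z$. This means
that $v\le\phi_{z,s,t}$ on $\overline\Sigma$, or equivalently
$u\ge\psi_{z,s,t}$, with equality at $x$. By Lemma \ref{lem:touch}, $x\in\Sigma$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{An integral inequality of Heintze--Karcher type}
We apply the area formula to the map that sends a contact point and a parameter
$t$ to the vertex of the paraboloid.

\begin{proposition}\label{prop:HK}
We have
\begin{equation}\label{eq:HK}
\int_\Sigma v^{-n-1}\,dx\le\int_\Sigma v^{-n-1}\,V(\nabla v)\,dx .
\end{equation}
If the two sides are finite and equal, then $DX=P\,\Id$ a.e.\ in $\Omega$.
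\end{proposition}

\begin{proof}
By Lemma \ref{lem:reg} and (F4), there is a set $\Omega'\subseteq\Omega$ of full
measure on which $v$ is twice differentiable and \eqref{eq:v} holds. At a point
of $\Omega'$ we have $DX=A\,D^2v$, where $A=D^2V(\nabla v)$ is positive definite.
So $DX$ is similar to the symmetric matrix $A^{1/2}D^2v\,A^{1/2}$. It is
therefore diagonalizable, with real eigenvalues $\mu_1\le\dots\le\mu_n$, and
\begin{equation}\label{eq:mean}
\mu_1+\dots+\mu_n=nP,\qquad\mu_n\ge P>0 .
\end{equation}
Define
\[
\Phi:\Omega\times(0,\infty)\to\R^{n+1},\qquad
\Phi(x,t)=\bigl(x-tX(x),\ v(x)-tL(X(x))\bigr),
\]
and let $G=\{(x,t):x\in\Omega',\ 0<t\le1/\mu_n(x)\}$. The map $\Phi$ is
continuous and lies in $W^{1,r}_{\rm loc}$ for all $r<\infty$, so (F4) applies to
it.

\smallskip
\emph{Step 1: $\Phi(G)$ contains almost all of the epigraph
$E=\{(z,s):z\in\Sigma,\ s>v(z)\}$.}
Let $(z,s)\in E$ with $z\notin N$, and take $x$ and $t$ from Proposition
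\ref{prop:cover}. Since $v-\phi_{z,s,t}$ has an interior maximum at $x$, equal to
$0$, we have
\[
X(x)=\frac{x-z}t\ne0,\qquad v(x)=s+tL(X(x)).
\]
Thus $x\in\Omega$ and $(z,s)=\Phi(x,t)$. If $x\in\Omega'$, then also
\[
D^2v(x)\le D^2\phi_{z,s,t}(x)=t^{-1}D^2L(X(x))=t^{-1}A^{-1},
\]
so $\mu_n(x)\le1/t$ and $(x,t)\in G$. The claim follows, because $N\times\R$ and
$\Phi\bigl((\Omega\setminus\Omega')\times(0,\infty)\bigr)$ are null sets.

\smallskip
\emph{Step 2: the area formula.}
Write $L$ for $L(X)$. Since $\nabla L(X)=\nabla v$,
\[
D\Phi=\begin{pmatrix}
\Id-tDX&-X\\[2pt]
\nabla v^T(\Id-tDX)&-L
\end{pmatrix}.
\]
Subtract $\nabla v^T$ times the first block row from the last row. By
\eqref{eq:legendre} the last row becomes
$(0,\ \nabla v\cdot X-L)=(0,\ V(\nabla v))$. Hence
\[
\det D\Phi=V(\nabla v)\prod_{i=1}^n(1-t\mu_i),
\]
and all the factors are nonnegative on $G$. The definition of $P$ says that
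$Pv-L=1$, so $v-tL\ge1/P>0$ for $0\le t\le1/P$, and in particular on $G$. By Step
1 and (F4),
\begin{equation}\label{eq:area}
\frac1{n+1}\int_\Sigma v^{-n-1}\,dz=\int_E\frac{dz\,ds}{s^{n+2}}
\le\int_{\Omega'}V(\nabla v)\int_0^{1/\mu_n}
\frac{\prod_{i}(1-t\mu_i)}{(v-tL)^{n+2}}\,dt\,dx .
\end{equation}

\smallskip
\emph{Step 3: the inner integral.}
Using $Pv-L=1$ once more, we find
\[
\frac d{dt}\,\frac{1-tP}{v-tL}=-\frac1{(v-tL)^2}.
\]
Therefore, by \eqref{eq:mean} and the arithmetic--geometric mean inequality,
\begin{equation}\label{eq:inner}
\int_0^{1/\mu_n}\frac{\prod_{i}(1-t\mu_i)}{(v-tL)^{n+2}}\,dt
\le\int_0^{1/P}\Bigl(\frac{1-tP}{v-tL}\Bigr)^n\frac{dt}{(v-tL)^2}
=\frac{v^{-n-1}}{n+1},
\end{equation}
and the inequality is strict if $\mu_n>P$. Together, \eqref{eq:area} and
\eqref{eq:inner} give \eqref{eq:HK}.

Suppose that the two sides of \eqref{eq:HK} are finite and equal. Since
$V(\nabla v)>0$ in $\Omega$, equality holds in \eqref{eq:inner} a.e.\ in
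$\Omega$. At such points $\mu_n=P$, so all the $\mu_i$ equal $P$ by
\eqref{eq:mean}. As $DX$ is diagonalizable, $DX=P\,\Id$.
\end{proof}

\subsection{Conclusion}
The function $\varphi=v^{-n/p}$ is a multiple of $u^{n/(n-p)}$, and it belongs to
$\mathcal D^{1,p}(\Sigma)$ because $u$ is bounded. We insert it in
\eqref{eq:weak}. By \eqref{eq:change} and \eqref{eq:legendre}, the two integrands
are
\[
a(\nabla u)\cdot\nabla\varphi=nc_0\,v^{-n-1}\,V(\nabla v),
\qquad u^{p^*-1}\varphi=nc_0\,v^{-n-1}.
\]
This proves \eqref{eq:minkowski}. Proposition \ref{prop:HK} now gives
$DX=P\,\Id$ a.e.\ in $\Omega$.

The set $\Omega$ is not empty, since $u$ is not constant. Let $\Omega_0$ be one
of its connected components. For each $i$ pick $j\ne i$. In the sense of
distributions in $\Omega_0$,
\[
\partial_iP=\partial_i\partial_jX_j=\partial_j\partial_iX_j=0 .
\]
So there are $t>0$ and $x_0\in\R^n$ such that $P=1/t$ and $X=(x-x_0)/t$ in
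$\Omega_0$. The field $X$ is continuous in $\Sigma$, nonzero in $\Omega_0$, and
zero on $\Sigma\cap\partial\Omega_0$. Hence $x_0\notin\Omega_0$ and
$\Sigma\cap\partial\Omega_0\subseteq\{x_0\}$. Thus $\Omega_0$ is open and
relatively closed in $\Sigma\setminus\{x_0\}$, which is connected because
$n\ge2$. It follows that $\Omega_0=\Sigma\setminus\{x_0\}$, and
\[
v=\frac{1+L(X)}P=t+tL\Bigl(\frac{x-x_0}t\Bigr)=\phi_{x_0,t,t}
\qquad\text{in }\Sigma .
\]
By \eqref{eq:isbubble}, $u=U^H_{\lambda,x_0}$ for some $\lambda>0$.

It remains to decide which bubbles solve \eqref{eq:problem}. Every bubble
$U=\psi_{x_0,t,t}$ lies in $\mathcal D^{1,p}(\R^n)$. By \eqref{eq:change} and
\eqref{eq:paraboloid}, the field
$a(\nabla U)=-c_0\,\phi_{x_0,t,t}^{-n/q}\,(x-x_0)/t$ is of class $C^1$ in $\R^n$
and has divergence $-U^{p^*-1}$. So $U$ satisfies \eqref{eq:weak} if and only if
$(x-x_0)\cdot\nu=0$ a.e.\ on $\partial\Sigma$. On the boundary of a cone
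$x\cdot\nu=0$, and the condition becomes $x_0\cdot\nu=0$ a.e. By the divergence
theorem, this says that the distributional derivative of the indicator function
of $\Sigma$ along $x_0$ vanishes, that is, $\Sigma+\R x_0=\Sigma$. Since
$\mathcal C$ contains no line, this holds exactly when $x_0\in\R^k\times\{0\}$.
Theorem \ref{thm:main} is proved.\qed

\begin{thebibliography}{99}

\bibitem{ACG} C.~A. Antonini, G. Ciraolo, M. Gatti,
\emph{On the anisotropic critical $p$-Laplace equation: classification,
decomposition, and stability results}, arXiv:2604.13758.

\bibitem{Cabre} X. Cabr\'e,
\emph{Nondivergent elliptic equations on manifolds with nonnegative curvature},
Comm. Pure Appl. Math. 50 (1997), 623--665.

\bibitem{CRS} X. Cabr\'e, X. Ros-Oton, J. Serra,
\emph{Sharp isoperimetric inequalities via the ABP method},
J. Eur. Math. Soc. 18 (2016), 2971--2998.

\bibitem{CGS} L. Caffarelli, B. Gidas, J. Spruck,
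\emph{Asymptotic symmetry and local behavior of semilinear elliptic equations
with critical Sobolev growth}, Comm. Pure Appl. Math. 42 (1989), 271--297.

\bibitem{CMR} G. Catino, D.~D. Monticelli, A. Roncoroni,
\emph{On the critical $p$-Laplace equation}, Adv. Math. 433 (2023), 109331.

\bibitem{CDGL} L. Chen, W. Dai, C. Gui, Y. Luo,
\emph{Liouville theorems for $p$-Laplacian equations in convex cones without
finite-energy condition}, arXiv:2605.29281.

\bibitem{CFR} G. Ciraolo, A. Figalli, A. Roncoroni,
\emph{Symmetry results for critical anisotropic $p$-Laplacian equations in convex
cones}, Geom. Funct. Anal. 30 (2020), 770--803; arXiv:1906.00622.

\bibitem{CG} G. Ciraolo, M. Gatti,
\emph{Classification results for bounded positive solutions to the critical
$p$-Laplace equation}, arXiv:2510.23243.

\bibitem{CIL} M.~G. Crandall, H. Ishii, P.-L. Lions,
\emph{User's guide to viscosity solutions of second order partial differential
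equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{DMMS} L. Damascelli, S. Merch\'an, L. Montoro, B. Sciunzi,
\emph{Radial symmetry and applications for a problem involving the
$-\Delta_p(\cdot)$ operator and critical nonlinearity in $\R^N$},
Adv. Math. 265 (2014), 313--335.

\bibitem{DM} M.~G. Delgadino, F. Maggi,
\emph{Alexandrov's theorem revisited}, Anal. PDE 12 (2019), 1613--1642.

\bibitem{DiBenedetto} E. DiBenedetto,
\emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic
equations}, Nonlinear Anal. 7 (1983), 827--850.

\bibitem{EG} L.~C. Evans, R.~F. Gariepy,
\emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg,
\emph{Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$},
in: Mathematical Analysis and Applications, Part A, Academic Press, 1981,
369--402.

\bibitem{GT} D. Gilbarg, N.~S. Trudinger,
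\emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed.,
Springer, 1983.

\bibitem{HLMG} Y. He, H. Li, H. Ma, J. Ge,
\emph{Compact embedded hypersurfaces with constant higher order anisotropic mean
curvatures}, Indiana Univ. Math. J. 58 (2009), 853--868.

\bibitem{HK} E. Heintze, H. Karcher,
\emph{A general comparison theorem with applications to volume estimates for
submanifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) 11 (1978), 451--470.

\bibitem{JWXZ} X. Jia, G. Wang, C. Xia, X. Zhang,
\emph{Heintze--Karcher inequality for anisotropic free boundary hypersurfaces in
convex domains}, arXiv:2311.01162.

\bibitem{JLM} P. Juutinen, P. Lindqvist, J.~J. Manfredi,
\emph{On the equivalence of viscosity solutions and weak solutions for a
quasi-linear equation}, SIAM J. Math. Anal. 33 (2001), 699--717.

\bibitem{Le} P. Le,
\emph{Critical anisotropic $p$-Laplace equations without finite energy:
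classification and a Schoen-type Harnack inequality}, arXiv:2610.00337.

\bibitem{Li} J. Li,
\emph{Critical $p$-Laplace equation on complete manifolds with convex boundary},
arXiv:2612.03096.

\bibitem{LPT} P.-L. Lions, F. Pacella, M. Tricarico,
\emph{Best constants in Sobolev inequalities for functions vanishing on some part
of the boundary and related questions},
Indiana Univ. Math. J. 37 (1988), 301--324.

\bibitem{MM} M. Marcus, V.~J. Mizel,
\emph{Transformations by functions in Sobolev spaces and lower semicontinuity for
parametric variational problems}, Bull. Amer. Math. Soc. 79 (1973), 790--795.

\bibitem{MR} S. Montiel, A. Ros,
\emph{Compact hypersurfaces: the Alexandrov theorem for higher order mean
curvatures}, in: Differential Geometry, Pitman Monogr. Surveys Pure Appl. Math.
52, Longman, 1991, 279--296.

\bibitem{Obata} M. Obata,
\emph{The conjectures on conformal transformations of Riemannian manifolds},
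J. Differential Geom. 6 (1971), 247--258.

\bibitem{Ou} Q. Ou,
\emph{On the classification of entire solutions to the critical $p$-Laplace
equation}, arXiv:2210.05141.

\bibitem{Reilly} R.~C. Reilly,
\emph{Applications of the Hessian operator in a Riemannian manifold},
Indiana Univ. Math. J. 26 (1977), 459--472.

\bibitem{Sciunzi} B. Sciunzi,
\emph{Classification of positive $\mathcal D^{1,p}(\R^N)$-solutions to the
critical $p$-Laplace equation in $\R^N$}, Adv. Math. 291 (2016), 12--23.

\bibitem{Serrin} J. Serrin,
\emph{Local behavior of solutions of quasi-linear equations},
Acta Math. 111 (1964), 247--302.

\bibitem{SZ} J. Serrin, H. Zou,
\emph{Cauchy--Liouville and universal boundedness theorems for quasilinear
elliptic equations and inequalities}, Acta Math. 189 (2002), 79--142.

\bibitem{Tolksdorf} P. Tolksdorf,
\emph{Regularity for a more general class of quasilinear elliptic equations},
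J. Differential Equations 51 (1984), 126--150.

\bibitem{Trudinger} N.~S. Trudinger,
\emph{On Harnack type inequalities and their application to quasilinear elliptic
equations}, Comm. Pure Appl. Math. 20 (1967), 721--747.

\bibitem{Vetois} J. V\'etois,
\emph{A priori estimates and application to the symmetry of solutions for
critical $p$-Laplace equations}, J. Differential Equations 260 (2016), 149--161.

\bibitem{Zhang} Y.~R.-Y. Zhang,
\emph{Critical $p$-Laplace equations with monotone coefficients: Liouville
classification and a Schoen-type Harnack inequality}, arXiv:2608.09113.

\end{thebibliography}

\end{document}
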